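# Extension as a correspondence implies holomorphic extension: a short proof from Hartogs' theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** A continuous CR map between real-analytic hypersurfaces of finite type that extends as a holomorphic correspondence extends as a holomorphic map. We give a short proof in every dimension. The only result of CR geometry that we quote is the one-sided extension of CR functions. The rest is elementary local analytic geometry and two applications of Hartogs' theorem.

## 1. The theorem and its earlier proofs

Let $N\ge2$. A smooth real-analytic hypersurface $M\subset\mathbb C^N$ is of *finite type* (in D'Angelo's sense) if it contains no complex analytic set of positive dimension. A continuous CR map $f$ on $M$ *extends as a holomorphic correspondence* at $p$ if each component satisfies an equation $\mathcal P_j(z,f_j(z))=0$ on $M$ near $p$, where $\mathcal P_j(z,\cdot)$ is a monic polynomial with coefficients holomorphic near $p$.

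**Theorem.** *Let $M,M'\subset\mathbb C^N$ be real-analytic hypersurfaces of finite type. If a continuous CR map $f:M\to M'$ extends as a holomorphic correspondence at $p\in M$, then $f$ extends holomorphically to a neighbourhood of $p$.*

**Earlier work.** Huang [H, Theorems 1.1 and 1.1′] proved this for $N=2$, for rigid hypersurfaces, and more generally under a hypothesis he called Condition S. This is the main theorem of [H]. The applications there combine it with separate constructions of the correspondence, which we do not revisit. Diederich and Pinchuk treated $N=2$ in [DP1]. In [DP2] they treated all dimensions by reducing to the pseudoconvex case, which rests on subelliptic estimates for the $\bar\partial$-Neumann problem.

The simplest proof I know of is due to Pinchuk and Shafikov [PS]; see also [PSS, §8]. It avoids $\bar\partial$-methods, and uses:

- results quoted from [DP1] on the invariance of Segre varieties, properness, preservation of sides and transversality for correspondences;
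- a theorem that critical hypersurfaces enter a pseudoconvex domain, proved with the Diederich–Fornæss exhaustion functions and the Hopf lemma;
- the Zariski–van Kampen theorem;
- a continuation argument along a family of pseudoconvex domains whose properties are quoted from [DP2].

**What is new.** The statement is known, and the contribution is the proof, which quotes none of these ingredients. It has two main points.

1. On the normalization of the correspondence, the complexified defining functions of $M$ and $M'$ differ by a unit. This follows from a dimension count (Step 2). That one identity replaces the separate proofs of Segre invariance, properness, preservation of sides and the Hopf lemma.
2. For a suitable choice of $N$ Segre invariants as coordinates, a Cauchy estimate confines all branching to a cone. A single Hartogs figure then gives single-valuedness (Steps 3 and 4). Neither Condition S nor pseudoconvexity is needed.

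**Credit for ideas.** Segre varieties and the finite Segre map come from Webster [W] and Diederich–Fornæss [DF]. That Segre invariants are single-valued on a correspondence is central to [H] and [DP1]. Huang uses a Hartogs figure in the source, under Condition S [H, Lemma 5.3]. We place it in the image of the Segre map, a space also exploited in [DP2] and [PS]. Lemma 2 is a case of Grothendieck's connectedness theorem [G], which we prove directly. The estimate in Lemma 3 resembles one in [PS, §3]. For single-valued maps, identity (2) is the hypersurface case of the transversality theorem of Ebenfelt and Son [ES].

## 2. Standard facts and three lemmas

We use one theorem about CR functions.

**One-sided extension** [BT], [T]. If a real-analytic hypersurface $M$ contains no germ of a complex hypersurface through $p$, then near $p$ all continuous CR functions on $M$ extend holomorphically to one fixed side of $M$, continuously up to $M$.

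We also use the following textbook facts [C], [GR]. A holomorphic germ $\phi:(Y,o)\to(\mathbb C^m,0)$ is *finite* if $\phi^{-1}(0)=\{o\}$.

**(A)** A finite map sends analytic germs to analytic germs of the same dimension. If $Y$ is normal of dimension $m$, then a finite $\phi$ has arbitrarily small representatives that are branched coverings of a ball. These are proper and open, and are unramified off a nowhere dense analytic set of critical values. We always use such representatives. The preimage of a domain $P\ni0$ is then connected, since each of its components maps onto $P$ and so contains $o$.

**(B)** The normalization of an analytic set is a finite surjection, and is biholomorphic over the regular points. Normal spaces are locally irreducible, and connected ones satisfy the identity theorem. Holomorphic functions on them extend across analytic sets of codimension at least 2. Products of normal spaces are normal.

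**(C)** If $S\subset(\mathbb C^m,0)$ is an analytic germ and $\dim S\le k\le m$, there is a linear surjection $\ell:\mathbb C^m\to\mathbb C^k$ with $|v|\le C|\ell(v)|$ on $S$. (Take $\ker\ell$ to meet the tangent cone of $S$ only at $0$.)

The letter $C$ denotes constants that may change from line to line.

**Lemma 1.** *Let $Y$ be a connected normal analytic subset of an open set in some $\mathbb C^m$, and let $\phi:Y\to P$ be a branched covering of a domain. Let $H\subset P$ be a domain such that every holomorphic function on $H$ extends to $P$. Then $\phi^{-1}(H)$ is connected.*

*Proof.* Let $Y_1$ be a component of $\phi^{-1}(H)$, with $k$ sheets over $H$. Choose a linear function $g$ that is injective on some unramified fibre of $\phi$. By Riemann's extension theorem, the coefficients of
$$q(v,T)=\prod_{y\in Y_1,\ \phi(y)=v}\bigl(T-g(y)\bigr)$$
are holomorphic on $H$, so they extend to $P$. The function $q(\phi(y),g(y))$ vanishes on $Y_1$, hence on $Y$. So $g$ takes at most $k$ values on each fibre, and $\phi$ has only $k$ sheets. Therefore $Y_1=\phi^{-1}(H)$. ∎

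**Lemma 2.** *Let $(Y,o)$ be a normal germ of dimension $d\ge3$, and let $h$ be holomorphic on it. If $\{h=0\}=Z_1\cup Z_2$, where $Z_1,Z_2$ are nonempty analytic germs of pure dimension $d-1$, then $\dim(Z_1\cap Z_2)\ge d-2$.*

*Proof.* Suppose $\dim(Z_1\cap Z_2)\le d-3$. A generic linear equation lowers the dimension of a positive-dimensional germ by one. Adjoining $d-1$ generic linear functions to $h$ therefore gives a finite map
$$\phi=(v,s):Y\to\mathbb C^{d-2}\times\mathbb C^2,\qquad v_1=h,\qquad Z_1\cap Z_2\cap\{v=0\}=\{o\}.$$
By (A), $\phi$ maps each $Z_i$ onto $\{v_1=0\}$. So the preimage of a small sphere $\{v=0,\ |s|=\varepsilon\}$ is the disjoint union of two nonempty compact sets, one in each $Z_i$. By properness, the preimage of
$$H=\{|v|<\delta,\ \varepsilon-\delta<|s|<\varepsilon+\delta\}$$
is disconnected for small $\delta$. But by Hartogs' theorem, holomorphic functions on $H$ extend to $P=\{|v|<\delta,\ |s|<\varepsilon+\delta\}$. This contradicts Lemma 1. ∎

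**Lemma 3.** *Let $\lambda:(\mathbb C^N,0)\to(\mathbb C^N,0)$ be finite, with $d\lambda_N(0)\ne0$. There is an analytic germ $S\ni0$ in $\mathbb C^{N-1}$, of dimension at most $N-2$, such that every critical value $(v,\tau)\in\mathbb C^{N-1}\times\mathbb C$ of $\lambda$ near $0$ satisfies*
$$\operatorname{dist}(v,S)\le C|\tau|.$$

*Proof.* Take $\tau=\lambda_N$ as the last source coordinate, so that $\lambda(z,\tau)=(g_\tau(z),\tau)$. The map $g_0$ is finite. Represent it as a branched covering of a ball by a bounded domain, and let $S$ consist of $0$ and the critical values of $g_0$.

Let $(z,\tau)$ be a critical point of $\lambda$ near $0$, and put $\delta=\operatorname{dist}(g_0(z),S)\le|g_0(z)|$. If $\delta>0$, then on the ball of radius $\delta$ about $g_0(z)$ the map $g_0$ has an inverse branch sending the centre to $z$. These branches are uniformly bounded, so Cauchy's estimate gives $\|dg_0(z)^{-1}\|\le C/\delta$.

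Choose a unit vector $\xi$ with $dg_\tau(z)\xi=0$. Then
$$\delta\le C|dg_0(z)\xi|=C|(dg_0(z)-dg_\tau(z))\xi|\le C|\tau|.$$
Since also $|g_\tau(z)-g_0(z)|\le C|\tau|$, the lemma follows. ∎

## 3. Proof of the Theorem

Assume $p=f(p)=0$. Write $M=\{\rho(z,\bar z)=0\}$ and $M'=\{\rho'(w,\bar w)=0\}$, with real-valued real-analytic defining functions whose differentials do not vanish. We regard $\rho$ and $\rho'$ as holomorphic functions of $2N$ variables.

By one-sided extension we may assume that $f$ is holomorphic on the connected set $D=\{\rho<0\}\cap U$ and continuous up to $M$, where $U$ is a small ball about $0$. We may assume that $f$ is not constant. We shrink neighbourhoods as needed.

### Step 1. The normalized correspondence

By boundary uniqueness, $\mathcal P_j(z,f_j(z))=0$ on $D$. The set
$$\{(z,w)\in U\times\mathbb C^N:\ \mathcal P_j(z,w_j)=0\text{ for all }j\}$$
is a branched covering of $U$. Since $D$ is connected, the graph of $f$ lies in one irreducible component $V$ of this set. **It suffices to show that $V\to U$ has one sheet.** Indeed, $V$ is then the graph of a holomorphic map, by Riemann's extension theorem.

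Let $(\pi,F):X\to V\subset U\times\mathbb C^N$ be the normalization. If $U$ was chosen small enough, then $\pi^{-1}(0)$ is a single point $o$, and $F(o)=0$.

Let $B\subset U$ be a nowhere dense analytic set off which $V\to U$ is an unramified covering. By continuity of $f$, near each $a\in(D\cup M)\setminus B$ we have
$$f=F\circ\sigma\quad\text{for a holomorphic local inverse }\sigma\text{ of }\pi.\tag{1}$$
In particular, $f$ extends holomorphically near each point of the dense subset $M\setminus B$ of $M$.

*The Jacobian of $f$ is not identically zero.* Near $a\in M\setminus B$, the function $\rho'(f,\bar f)$ is not identically zero, because $M'$ contains no complex curve. So it equals $g\rho^k$, with $k\ge1$, $g$ real-analytic and $g|_M\not\equiv0$. Move $a$ within $M$ so that $g(a)\neq0$. Near $a$, the fibre $f^{-1}(f(a))$ then lies in $M$, so it is discrete. Thus $f$ is finite at $a$, which proves the claim.

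Let $E\subset X$ be the set where $\pi$ or $F$ fails to be a local biholomorphism. It is analytic, and by the claim $\dim E\le N-1$.

### Step 2. The defining functions differ by a unit

Let $\bar X$ be $X$ with the conjugate complex structure. The space $Y=X\times\bar X$ is normal of dimension $2N$. On it we have the holomorphic functions
$$r(x,y)=\rho\bigl(\pi(x),\overline{\pi(y)}\bigr),\qquad r'(x,y)=\rho'\bigl(F(x),\overline{F(y)}\bigr).$$
We claim that, near $(o,o)$,
$$r'=u\,r,\qquad u\text{ holomorphic and nowhere zero}.\tag{2}$$
This follows from three observations.

*(a) Let $h$ be $r$ or $r'$. Outside $E\times E$, the set $\{h=0\}$ is locally irreducible and $h$ generates its ideal.*

Suppose $x\notin E$; the case $y\notin E$ is symmetric. Both $\pi$ and $F$ are coordinate systems near $x$, so $h$ has nonzero differential in $x$. By the implicit function theorem with parameter $y$, the space $Y$ is locally $\mathbb C\times\mathbb C^{N-1}\times\bar X$, with $h$ as first coordinate. Since $\mathbb C^{N-1}\times\bar X$ is normal, (a) follows.

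*(b) The germs of $\{r=0\}$ and $\{r'=0\}$ at $(o,o)$ have a common irreducible component $Z$.*

Near $a\in M\setminus B$, the function $\rho'(f,\bar f)$ is a real-analytic multiple of $\rho$. Complexifying and using (1), we see that $r$ divides $r'$ near $(\sigma(a),\sigma(a))$. So $\{r=r'=0\}$ has dimension $2N-1$ at that point. These points tend to $(o,o)$ as $a\to0$. Hence the dimension at $(o,o)$ is also $2N-1$, which gives (b).

*(c) $\dim\bigl(Z\cap(E\times E)\bigr)\le2N-3$.*

Otherwise $r$ vanishes on $E_1\times E_2$, for some $(N-1)$-dimensional components $E_1,E_2$ of the germ $(E,o)$. Setting $y=o$, and then $x=o$, shows that $\pi(E_1)$ and $\pi(E_2)$ lie in the smooth complex hypersurface $Q=\{z:\rho(z,0)=0\}$. By (A), both germs equal $Q$. Hence $\rho(z,\bar z)=0$ on $Q$. So $Q\subset M$, contradicting finite type.

Now let $h$ be $r$ or $r'$, and suppose that $\{h=0\}$ has components other than $Z$, with union $Z'$. By (a), $Z\cap Z'\subset E\times E$. By (c), $\dim(Z\cap Z')\le2N-3$, which contradicts Lemma 2.

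Thus $\{r=0\}=Z=\{r'=0\}$. By (a), $r'/r$ and $r/r'$ are holomorphic off $E\times E$. This set has codimension at least 2, so both quotients extend across it. This proves (2).

The function $u(x,x)$ is real, because $r(x,x)$ and $r'(x,x)$ are. Replacing $\rho'$ by $-\rho'$ if necessary, we assume $u(x,x)>0$.

By (2) with $y=x$, the analytic germ $\pi(F^{-1}(0))$ lies in $M$, so it is $\{0\}$. Hence $F$ is finite, and therefore open.

### Step 3. A common quotient of source and target

We construct finite germs $\lambda,\lambda':(\mathbb C^N,0)\to(\mathbb C^N,0)$ such that
$$\lambda\circ\pi=\lambda'\circ F,\qquad d\lambda_N(0)\ne0,\qquad d\lambda'_N(0)\ne0,\tag{3}$$
$$\rho'(w,\bar w)=2\operatorname{Re}\lambda'_N(w)+O\bigl(|w|\,|\lambda'(w)|\bigr).\tag{4}$$

Choose target coordinates $w=(\tilde w,w_N)$ with $\rho'(w,0)=w_N$. Then $\rho'(0,\zeta)=\zeta_N$, since $\rho'$ is real. Weierstrass preparation gives
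$$\rho'(w,\zeta)=e(w,\zeta)\bigl(\zeta_N+\Theta(w,\tilde\zeta)\bigr),\qquad \Theta(w,\tilde\zeta)=\sum_\alpha\Theta_\alpha(w)\tilde\zeta^\alpha.$$
Here $e(0,0)=1$, all $\Theta_\alpha(0)=0$, and $\Theta_0(w)=w_N/e(w,0)$.

*The map $\lambda'$.* Let $\Lambda$ be a finite tuple of the $\Theta_\alpha$ that includes $\Theta_0$ and generates the same ideal as all of them. In the ring $\mathbb C\{w,\tilde\zeta\}$, with maximal ideal $\mathfrak m$, we have $\Theta\in(\Lambda)+\mathfrak m^k$ for every $k$. By Krull's intersection theorem, $\Theta\in(\Lambda)$. Hence $\Theta(w,\tilde\zeta)=\Theta_0(w)+O(|\tilde\zeta|\,|\Lambda(w)|)$, and so
$$\rho'(w,\bar w)=2\operatorname{Re}\Theta_0(w)+O\bigl(|w|\,|\Lambda(w)|\bigr).\tag{5}$$
In particular $\Lambda^{-1}(0)\subset M'$, so $\Lambda$ is finite.

Apply (C) to the $(N-1)$-dimensional germ $\Lambda(\{w_N=0\})$ to obtain a linear map $\ell$ onto $\mathbb C^{N-1}$. Put
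$$\lambda'=(\ell\circ\Lambda,\ \Theta_0).$$
Then $d\lambda_N'(0)\neq0$, and
$$|\Lambda(w)|\le|\Lambda(\tilde w,0)|+C|w_N|\le C|\ell(\Lambda(\tilde w,0))|+C|w_N|\le C|\lambda'(w)|.$$
So $\lambda'$ is finite, and (5) gives (4).

*The map $\lambda$.* Let $x_1,x_2$ be near $o$, with $\pi(x_1)=\pi(x_2)$. By (2), $r'(x_1,\cdot)$ and $r'(x_2,\cdot)$ have the same zeros in a fixed neighbourhood of $o$. Since $F$ is open, $\rho'(F(x_1),\cdot)$ and $\rho'(F(x_2),\cdot)$ have the same zeros in a fixed neighbourhood of $0$. These zero sets are the graphs $\zeta_N=-\Theta(F(x_i),\tilde\zeta)$. Thus $\Theta_\alpha(F(x_1))=\Theta_\alpha(F(x_2))$ for all $\alpha$.

It follows that $\lambda'\circ F$ is constant on the fibres of $\pi$. By Riemann's extension theorem it equals $\lambda\circ\pi$, with $\lambda$ holomorphic. The map $\lambda$ is finite because $\lambda'\circ F$ is. Finally, (2) with $y=o$ reads
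$$e(F(x),0)\,\lambda_N(\pi(x))=u(x,o)\,\rho(\pi(x),0).$$
So $|\rho(z,0)|\le C|\lambda_N(z)|$ near $0$. Since $\rho(z,0)$ has a nonzero linear part, $d\lambda_N(0)\neq0$. This proves (3).

### Step 4. One Hartogs figure

Consider the finite map $\mu=\lambda\circ\pi=\lambda'\circ F:X\to\mathbb C^N$. Write points of its target as $(v_1,b)$, where $b=(v_2,\dots,v_N)$.

Lemma 3, applied to $\lambda$ and $\lambda'$, gives germs $S,S'\subset\mathbb C^{N-1}$ of dimension at most $N-2$. By (C), after a linear change of $v_1,\dots,v_{N-1}$ we have $|v_1|\le C|(v_2,\dots,v_{N-1})|$ on $S\cup S'$. (For $N=2$ this says that $S\cup S'=\{0\}$.) The change preserves (3) and (4). By Lemma 3, there is then $A>0$ such that all critical values of $\lambda$ and $\lambda'$ near $0$ lie in the cone
$$K=\{|v_1|\le A|b|\}.$$

*The map $\mu$ is unramified over the complement of $K$.* Suppose $\mu(x)\notin K$. Near $(\pi(x),F(x))$, the set $\{\lambda(z)=\lambda'(w)\}$ is the graph of a local biholomorphism. It contains $V$, which has pure dimension $N$, so the two coincide there. Hence $\pi$ is a local biholomorphism at $x$, and so is $\mu=\lambda\circ\pi$.

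For small $t>0$, put
$$P=\{|v_1|<2At,\ |b|<t\},\qquad \Omega=P\cap\{\operatorname{Re}v_N<-t/2\},\qquad R=P\cap\{|v_1|>At\}.$$
The set $\Omega\cup R$ is a Hartogs figure: its holomorphic functions extend to $P$ by the Cauchy integral in $v_1$. By Lemma 1, $\mu^{-1}(\Omega\cup R)$ is connected.

*The set $\mu^{-1}(\Omega)$ is itself connected.* Since $R\cap K=\emptyset$, the map $\mu$ is an unramified covering over $R$. Both $R$ and $R\cap\Omega$ are products of the same annulus with a nonempty convex set, so the inclusion $R\cap\Omega\subset R$ is a homotopy equivalence. Therefore each component of $\mu^{-1}(R)$ meets $\mu^{-1}(\Omega)$ in a nonempty connected set. Any separation of $\mu^{-1}(\Omega)$ would thus extend to a separation of $\mu^{-1}(\Omega\cup R)$, which is impossible.

As $t\to0$, the set $\mu^{-1}(P)$ shrinks to $o$. So for small $t$ and all $x\in\mu^{-1}(\Omega)$, (2) and (4) give
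$$u(x,x)\,\rho\bigl(\pi(x),\overline{\pi(x)}\bigr)=2\operatorname{Re}\mu_N(x)+o(t)<-t+o(t)<0.$$
Hence the nonempty open set $G=\lambda^{-1}(\Omega)$ lies in $D$.

Now $F$ and $f\circ\pi$ are both holomorphic on the connected normal space $\pi^{-1}(G)=\mu^{-1}(\Omega)$. By (1) they agree on a nonempty open subset, so they agree everywhere on it. Thus the only point of $V$ over $z\in G$ is $(z,f(z))$. So $V\to U$ has one sheet, and the Theorem is proved. ∎

## 4. Essentially finite hypersurfaces

Let $Q_z=\{z':\rho(z',\bar z)=0\}$ be the Segre variety of $z$. The hypersurface $M$ is *essentially finite* at $0$ if, for small $z$, the equality $Q_z=Q_0$ of germs at $0$ forces $z=0$. Huang mentions this setting in [H, Remark 5.7]. The same proof gives the following.

*The Theorem holds if $M$ is essentially finite at $p$, $M'$ is any smooth real-analytic hypersurface, and the one-sided extension of $f$ has Jacobian not identically zero.*

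Apart from the Jacobian claim in Step 1, finite type was used for two purposes.

- **To exclude a complex hypersurface in $M$ through $0$.** If $\Sigma\subset M$ were an irreducible germ of one, complexification would give $Q_z=\Sigma=Q_0$ for all $z\in\Sigma$. This contradicts essential finiteness.
- **To show that $F$ and $\Lambda$ are finite.** If $\Lambda(F(x))=0$, then $\Theta(F(x),\cdot)\equiv0\equiv\Theta(0,\cdot)$. By (2), $Q_{\pi(x)}=Q_0$, so $x=o$. Thus $\Lambda\circ F$ is finite. Hence $F$ is finite and open, and so $\Lambda$ is finite.

Some rank assumption is necessary here. The map $(\sqrt{-z_3},\sqrt{-z_3},0)$ sends $\{2\operatorname{Re}z_3+|z_1|^2+|z_2|^2=0\}$ into $\{2\operatorname{Re}w_3+|w_1|^2-|w_2|^2=0\}$. It extends as a correspondence at $0$, but not as a holomorphic map.
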